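\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}^d_k}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Learn}{\mathrm{Learn}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tr}{\operatorname{tr}}

\title{Testing Identity of High-Dimensional Histograms\\
Is as Hard as Learning Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

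\begin{abstract}
A density on $[0,1]^d$ is a $k$-histogram if the cube can be cut into $k$
axis-aligned rectangles on each of which it is constant. Diakonikolas, Kane and
Peebles showed that, for fixed $d$, the identity of such a distribution can be
tested to $L_1$-accuracy $\eps$ with about $\sqrt{k}/\eps^2$ samples, far fewer
than are needed to learn it. They asked what happens when $d$ is comparable to
$k$.

We answer this question. For all $d\ge k^{\Omega(1)}$, identity testing and
learning both have sample complexity $\Theta(k\log(d)/\eps^2)$. The best
previous upper bound for either task was $O(kd\log(kd)/\eps^2)$, and it had been
regarded as nearly optimal for learning. We also show that testing loses its
advantage over learning at dimension $\Theta(\log k)$. There are constants
$c,C>0$ such that $O(k^{0.51}/\eps^2)$ samples suffice when $d\le c\log k$,
while $\Omega(k\log(d)/\eps^2)$ samples are necessary when $d\ge C\log k$. The
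advantage also depends on axis alignment: already in the plane, testing
uniformity of a density that is constant on $k$ triangles requires
$\Omega(k/(\eps^2\log^2k))$ samples.

The upper bound comes from a counting theorem: the grid $[N]^d$ has only
$(dN)^{k-1}k^{O(k)}$ partitions into $k$ rectangles. The lower bound uses random
decision trees whose leaves are signed by a partial coloring that is balanced at
all scales at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

In \emph{identity testing} we are given an explicit distribution $p$ and samples
from an unknown distribution $q$, and must decide whether $q=p$ or
$\|q-p\|_1\ge\eps$. On a domain of $n$ points this takes
$\Theta(\sqrt n/\eps^2)$ samples~\cite{Pan08,VV14}, whereas learning $q$ takes
$\Theta(n/\eps^2)$. On a continuous or high-dimensional domain, neither task is
feasible unless $q$ has some structure. A central question is then whether
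testing remains cheaper than learning.

Histograms are the basic test case. A density on $[0,1]^d$ is a
\emph{$k$-histogram} if it is constant on each part of some partition of the
cube into at most $k$ axis-aligned rectangles. The partition is unknown to the
algorithm, and it need not come from recursive splitting. We write $\cH$ for
this class. Learning it requires $\Omega(k/\eps^2)$ samples even for $d=1$,
where identity testing takes only $\Theta(\sqrt k/\eps^2)$~\cite{DKN15}.
Diakonikolas, Kane and Peebles~\cite{DKP19} extended this saving to every fixed
dimension, with a tester that uses
\begin{equation}\label{eq:dkp}
O\big((\sqrt k/\eps^2)\,2^{d/2}\log^{2.5d}(dk/\eps)\big)
\end{equation}
samples. They also proved that a factor $(\log(k)/d)^{\Omega(d)}$ is unavoidable
when $2\le d\le c\log k$, for a small constant $c$.

The bound~\eqref{eq:dkp} exceeds $k/\eps^2$ once $d$ reaches the order of
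$\log k/\log\log k$. In higher dimension, the best known tester simply learns
$q$, using $O(kd\log(kd)/\eps^2)$ samples~\cite{DLS18}. It was left open
in~\cite{DKP19} to determine the sample and computational complexity when $k$ is
polynomial in $d$, or smaller than $d$. This is the regime of data with many
features, modeled by a moderate number of cells.

\subsection{Our Results: Identity Testing in Every Dimension}

Let $\Test(k,d,\eps)$ be the number of samples needed to distinguish $q=p$ from
$\|q-p\|_1\ge\eps$ with probability $2/3$, in the worst case over explicit
$p\in\cH$ and unknown $q\in\cH$. Let $\Learn(k,d,\eps)$ be the number needed to
learn an unknown $q\in\cH$ to $L_1$-error $\eps$ with probability $2/3$.

\begin{theorem}[Main Result]\label{thm:main}
There is a universal constant $C$ such that the following hold for all
$k\ge C$, $d\ge1$ and $0<\eps\le1/30$.
\begin{enumerate}
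\item[(i)] $\Test(k,d,\eps)$ and $\Learn(k,d,\eps)$ are both
$O(k\log(kd)/\eps^2)$.
\item[(ii)] If $d\ge C\log k$, then both are $\Omega(k\log(d)/\eps^2)$. This
holds even if $p$ is uniform and $q$ is computed by a decision tree.
\item[(iii)] $\Test(k,d,\eps)\le
(\sqrt k/\eps^2)\cdot2^{O(d)}(1+\log(k)/d)^{2d+1}$, by an algorithm whose running
time is polynomial in this bound.
\end{enumerate}
In particular, for every fixed $a>0$ and all $d\ge k^a$, with $k$ sufficiently
large,
\[
\Test(k,d,\eps)=\Theta_a\!\left(\frac{k\log d}{\eps^2}\right)
\qquad\text{and}\qquad
\Learn(k,d,\eps)=\Theta_a\!\left(\frac{k\log d}{\eps^2}\right).
\]
\end{theorem}

The last statement determines the sample complexity, up to a constant factor, in
the whole regime asked about in~\cite{DKP19}. It does the same for every task
that lies between uniformity testing and learning. Examples are tolerant
testing, and testing closeness of two unknown histograms on different
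partitions.

Part (i) improves the dependence on $d$ exponentially. The sample complexity of
learning $\cH$ is quoted in~\cite{DKP19} as $\widetilde\Theta(dk/\eps^2)$, in
line with the fact that $k$ rectangles have $2dk$ endpoints. Part (i) shows that
only the upper half of that estimate is valid. When the rectangles tile the
cube, their endpoints are so constrained that $k-1$ real parameters suffice.

Parts (ii) and (iii) locate a phase transition. For every $\gamma>0$ there is
$c>0$ such that (iii) is $O(k^{1/2+\gamma}/\eps^2)$ for all $d\le c\log k$.
Increasing the dimension by a constant factor, to $C\log k$, makes testing as
expensive as learning up to a factor $O(\log(kd)/\log d)$. Together with
Proposition~\ref{prop:first}, part (iii) also shows that the square-root law
$\Test=k^{1/2+o(1)}/\eps^2$ holds if and only if $d=o(\log k)$.

The method behind (ii) shows that low dimension is not enough by itself for a
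polynomial saving over learning. The shape of the cells matters too.

\begin{theorem}[Triangles]\label{thm:tri}
For all sufficiently large $k$ and all $0<\eps\le1$, testing uniformity of a
density on $[0,1]^2$ that is constant on each part of an unknown partition into
at most $k$ triangles requires $\Omega(k/(\eps^2\log^2k))$ samples.
\end{theorem}

Such densities can be learned from $O(k\log(k)/\eps^2)$ samples by the standard
VC argument. Thus, in the plane, replacing axis-aligned rectangles by triangles
raises the cost of testing from $\widetilde\Theta(\sqrt k)/\eps^2$ to
$\widetilde\Theta(k)/\eps^2$.

The algorithm for (i) is not computationally efficient. The next result, whose
proof uses known techniques, addresses the computational half of the question
of~\cite{DKP19} in the statistical query (SQ) model.

\begin{theorem}[Computational Complexity]\label{thm:sq}
Identity testing for $\cH$ has an SQ algorithm whose running time and inverse
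tolerance are $(kd/\eps)^{O(\log(k/\eps))}$. If $d\ge\log^2k$, every SQ algorithm
needs $d^{\Omega(\log k)}$ queries or tolerance $d^{-\Omega(\log k)}$. Hence the
SQ complexity is $d^{\Theta(\log k)}$ when $d\ge k^{\Omega(1)}$ and
$\eps\ge k^{-O(1)}$.
\end{theorem}

\subsection{Related Work}

Besides~\cite{DKP19}, the closest works are the following. Diakonikolas, Li and
Schmidt~\cite{DLS18} learn $\cH$ in near-linear time for fixed $d$, and prove
the VC bound $O(kd\log(kd))$ mentioned above. Diakonikolas, Kane and
Liu~\cite{DKL24} test closeness of two histograms on a common unknown partition
with $\widetilde O(k^{6/7})$ samples, for fixed $d$ and $\eps$. Bun, Desai and
Ferreira Pinto~\cite{BDF26} study testing against a bounded class of
distinguishers. They obtain identity testers for decision tree distributions,
and general upper and lower bounds that differ quadratically.
Theorem~\ref{thm:main}(ii) shows that, for decision tree distributions in high
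dimension, the uniform convergence bound is the truth.

Partitions obtained by recursive splitting are well understood. They are
enumerated in~\cite{ABPR06}, and decision trees with $k$ leaves have VC
dimension $O(k\log(kd))$~\cite{LLM20}. We prove the same VC bound for arbitrary
partitions. Counts of non-recursive partitions are known in dimension
three~\cite{HL13}, for subcubes of a fixed codimension~\cite{Tar24}, and for
subcube partitions with no limit on the number of parts~\cite{ABP25,GKW26}. We
know of no earlier bound that gives the required dependence on $k$ and $d$
simultaneously.

\subsection{Basic Notation}

We write $\log$ for the base-two logarithm and $[N]=\{1,\dots,N\}$. Throughout,
$k\ge2$ and $0<\eps\le1$, and implied constants are universal unless a subscript
says otherwise. A \emph{rectangle} is a product of intervals, of reals or of
integers according to the domain. We identify a distribution with its density,
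and $U$ is the uniform distribution. For functions on the cube,
$\langle f,g\rangle=\int fg$ and $\|f\|_1=\int|f|$. For matrices, $\|\cdot\|$ and
$\|\cdot\|_F$ are the operator and Frobenius norms. The \emph{height} of a node
in a complete binary tree is its distance from the leaves.

\subsection{Overview of Techniques}

\paragraph{Overview of Identity Testing Algorithms}
For (i) we count rectangle partitions by sweeping a hyperplane along one axis.
At each position where new rectangles begin, their faces tile a set that we
already know, so they can be described recursively. We must then say where each
rectangle ends. Paying for this separately in every coordinate would bring back
the factor $d$. However, splitting $k$ rectangles into groups of sizes $k_i$
saves a factor $k!/\prod k_i!$ in the induction, and the cost of the far
endpoints is also a multinomial coefficient. Reversing the sweep exchanges the
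two coefficients. In one of the two directions, the saving therefore covers the
cost.

For (iii) we follow the oblivious covering approach of~\cite{DKP19}, but replace
their product grids by a range tree~\cite{Ben80} built from conditional
quantiles of $p$. All cells of a given shape then have the same mass. As a
result, only about $\binom{d+\log k}{d}$ shapes matter, rather than $\log^dk$.

\paragraph{Overview of Sample Complexity Lower Bounds}
We use the second moment method~\cite{IS03}. The natural ensemble, in the spirit
of~\cite{DKP19}, fills many fixed regions with independent random checkerboards.
For this to give a bound linear in $k$, the checkerboards must have constant
size and come in about $k$ shapes, which forces $d\ge k^{\Omega(1)}$.

To reach $d=O(\log k)$ we put randomness at every scale, by letting each node of
a decision tree query a random variable. Independent random signs on the leaves
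are not sufficient, because they leave too much Fourier weight on low degrees.
We therefore make the low-degree coefficients vanish exactly in every large
subtree. There are few enough constraints for the pigeonhole method of partial
coloring~\cite{Bec81,Spe85} to satisfy all of them. The resulting sign vector is
half the difference of two uniform sign vectors, so convexity lets us treat the
signs as independent when we bound exponential moments. A lemma on branching
processes then reduces the exponential moment to a first moment in each subtree.
The same lemma handles triangles, where the role of the random tree is played by
a random family of non-crossing segments.

\medskip
\noindent\textbf{Organization} Section~\ref{sec:algo} proves parts (i) and (iii)
of Theorem~\ref{thm:main}. Section~\ref{sec:lb} proves part (ii) and
Theorem~\ref{thm:tri}. Section~\ref{sec:conc} lists what remains open, and
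Appendix~\ref{app:sq} proves Theorem~\ref{thm:sq}.

\section{Identity Testing Algorithms}\label{sec:algo}

Section~\ref{ssec:alg} derives Theorem~\ref{thm:main}(i) from a counting theorem,
which is proved in Section~\ref{ssec:count}. Section~\ref{ssec:low} gives the
tester for low dimension.

\subsection{Sample-Optimal Algorithm and its Analysis}\label{ssec:alg}

\begin{theorem}[Counting Rectangle Partitions]\label{thm:count}
For all $d,N,k\ge1$, every set $W\subseteq[N]^d$ has at most
$k!\,(4dNk^2)^{k-1}\le(4dNk^3)^{k-1}$ partitions into exactly $k$ nonempty
rectangles.
\end{theorem}

Let $\cY$ be the family of sets $\{x:g(x)>g'(x)\}$ with $g,g'\in\cH$. For a
signed measure $\nu$, let $\|\nu\|_\cY=\sup_{A\in\cY}|\nu(A)|$. Any two densities
satisfy $\|g-g'\|_\cY\le\frac12\|g-g'\|_1$, with equality if both lie in $\cH$.

\begin{lemma}\label{lem:vc}
The VC dimension of $\cY$ is $O(k\log(kd))$.
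\end{lemma}

\begin{proof}
Take any $N$ points of the cube. The product of their $d$ coordinate projections
is a grid, which we identify in an order-preserving way with a set
$W\subseteq[N]^d$. A partition of the cube into at most $k$ rectangles induces a
partition of $W$ into at most $k$ nonempty rectangles. By
Theorem~\ref{thm:count}, there are at most $(4dNk^3)^k$ induced partitions.

The trace of $\{g>g'\}$ on $W$ is determined by the two induced partitions and
by the relative order, with ties, of the at most $2k$ values of $g$ and $g'$.
There are at most $(2k)^{2k}$ such orders, and so at most $(8dNk^4)^{2k}$ traces.
If the points are shattered, then $N\le2k\log(8dNk^4)$, which gives
$N=O(k\log(kd))$.
\end{proof}

Given this lemma, the algorithm is the minimum distance estimator of
Yatracos~\cite{Yat85}, followed by a comparison with $p$.

\begin{algorithm}[ht]
\caption{Identity tester for arbitrary dimension}\label{alg:high}
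Input: explicit $p\in\cH$, accuracy $\eps$, and samples from $q$.
\begin{enumerate}
\item Draw $m=O(k\log(kd)/\eps^2)$ samples, and let $\widehat q$ be their
empirical distribution.
\item Choose $g\in\cH$ for which $\|g-\widehat q\|_\cY$ is within $\eps/20$ of
its infimum over $\cH$.
\item Accept if $\|g-p\|_1\le\eps/2$, and reject otherwise.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:learn}
Let $q$ be any density on $[0,1]^d$ and let $\opt=\inf_{g'\in\cH}\|g'-q\|_1$.
With probability at least $9/10$, the histogram $g$ in Algorithm~\ref{alg:high}
satisfies $\|g-q\|_1\le3\,\opt+0.3\eps$. In particular, the algorithm is a
correct identity tester whenever $\opt\le\eps/20$.
\end{theorem}

\begin{proof}
The VC inequality~\cite[Chapters 3--4]{DL01} states that
$\E\|\widehat q-q\|_\cY=O(\sqrt{V/m})$, where $V$ is the VC dimension of $\cY$.
By Lemma~\ref{lem:vc} and Markov's inequality,
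$\|\widehat q-q\|_\cY\le\eps/20$ with probability at least $9/10$. On this event,
every $g'\in\cH$ satisfies
\[
\|g-g'\|_1=2\|g-g'\|_\cY\le4\|g'-\widehat q\|_\cY+\frac{\eps}{10}
\le2\|g'-q\|_1+\frac{\eps}{5}+\frac{\eps}{10}.
\]
The triangle inequality gives the first claim. If $\opt\le\eps/20$, then
$\|g-q\|_1<\eps/2$, and Step~3 answers correctly.
\end{proof}

This proves Theorem~\ref{thm:main}(i), given Theorem~\ref{thm:count}.

\subsection{Counting Rectangle Partitions}\label{ssec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $d,N,K$ and put $X=4dNK^2$. Let $M(k)$ be the maximum, over
$W\subseteq[N]^d$, of the number of partitions of $W$ into exactly $k$ nonempty
rectangles. We show by induction that $M(k)\le k!\,X^{k-1}$ for $1\le k\le K$.
The theorem is the case $k=K$. Clearly $M(1)\le1$, so let $k\ge2$.

\emph{Choosing a direction.}
Given a partition and a coordinate $j$, group the rectangles by the left
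endpoint of their $j$-th side. Let $\mu_L$ be the multinomial coefficient of
this grouping, that is, $k!$ divided by the product of the factorials of the
group sizes. Define $\mu_R$ in the same way from the right endpoints. Distinct
rectangles differ in some endpoint, so $\max(\mu_L,\mu_R)>1$ for some $j$.
Reflecting coordinate $j$ exchanges $\mu_L$ and $\mu_R$.

Call a partition \emph{forward} if $\mu_L>1$ and $\mu_L\ge\mu_R$ in the first
coordinate. Every partition becomes forward under one of $2d$ fixed symmetries
of $[N]^d$. It therefore suffices to show that every $W$ has at most
$k!\,X^{k-1}/(2d)$ forward partitions. From now on, endpoints refer to the first
coordinate.

\emph{Labels.}
Consider a forward partition of $W$. Let $a_1<\dots<a_r$ be its distinct left
endpoints, so that $r\ge2$. Let \emph{group $i$} consist of the $k_i\ge1$
rectangles with left endpoint $a_i$. Give a rectangle the label
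$i\in\{2,\dots,r\}$ if its right endpoint is $a_i-1$, and the label $0$ if there
is no such $i$. The \emph{face} of a rectangle $R=[a,b]\times R'$ is the
rectangle $\{a\}\times R'$.

Given $W$ and $a_2,\dots,a_r$, each rectangle $R$ of the partition is determined
by its face and its label. This is clear for a nonzero label. Suppose that the
label is $0$ and that $(b+1,y)\in W$ for some $y\in R'$. The rectangle containing
$(b+1,y)$ does not contain $(b,y)\in R$, so its left endpoint is $b+1$. Since
$b+1>a_1$, this contradicts the label being $0$. Hence $b$ is the largest
integer with $[a,b]\times R'\subseteq W$.

\emph{The header.}
Let $l_i$ be the number of rectangles with label $i$. The \emph{header} of the
partition is the list $(a_i,k_i,l_i)_{i=2}^r$. It determines $k_1$ and $l_0$,
while $a_1$ is the least first coordinate of a point of $W$. The rectangles in
group $r$ have label $0$, so $0\le l_i\le k-1$ for $i\ge2$. For each $r$ there
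are thus at most $(NK^2)^{r-1}$ headers.

\emph{The word.}
List the rectangles in the lexicographic order of their least points, and read
off their labels. Fix a header that arises from some forward partition. The
number of possible words is then at most
\begin{equation}\label{eq:word}
\frac{k!}{l_0!\,l_2!\cdots l_r!}\ \le\ \mu_R\ \le\ \mu_L
\ =\ \frac{k!}{k_1!\cdots k_r!},
\end{equation}
where $\mu_L$ and $\mu_R$ belong to that partition. The first inequality holds
because the label is a function of the right endpoint, and merging groups cannot
increase a multinomial coefficient.

\emph{Reconstruction.}
Fix the header and the word, and suppose that groups $1,\dots,i-1$ are known.
Let $W_i$ be the set of points of $W$ that have first coordinate $a_i$ and are
not covered by those groups. The faces of group $i$ partition $W_i$ into $k_i$
rectangles, so there are at most $M(k_i)$ possibilities for them. The groups are
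consecutive in the lexicographic order, and the faces determine the order within
group $i$. The word therefore tells us the label of each face, and this
determines group $i$.

Since every $k_i<k$, the induction hypothesis and~\eqref{eq:word} show that a
header of length $r-1$ arises from at most
\[
\frac{k!}{k_1!\cdots k_r!}\prod_{i=1}^rk_i!\,X^{k_i-1}=k!\,X^{k-r}
\]
forward partitions. The total number of forward partitions is at most
\[
k!\,X^{k-1}\sum_{r\ge2}\Big(\frac{NK^2}{X}\Big)^{r-1}
=\frac{k!\,X^{k-1}}{4d-1}\le\frac{k!\,X^{k-1}}{2d}.\qedhere
\]
\end{proof}

\subsection{A Sub-Learning Tester up to Logarithmic Dimension}\label{ssec:low}

We use two published results.

\begin{fact}[\cite{CDVV14}; see {\cite[Appendix A]{DKP19}}]\label{fact:l2}
Let $p',q'$ be distributions on a finite set, and let $b\ge\|p'\|_2$ and
$0<\gamma\le b$ be given. Then $O(b/\gamma^2)$ samples from each suffice to
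distinguish $p'=q'$ from $\|p'-q'\|_2>\gamma$ with probability $2/3$, in
polynomial time.
\end{fact}

\begin{fact}[{\cite[Lemma 2.4]{DKP19}}]\label{fact:split}
Let $q$ be constant on a rectangle $S$. Split $S$ into sets $S^+,S^-$ of equal
volume so that $p(x)\ge p(x')$ for all $x\in S^+$ and $x'\in S^-$. Then
$\int_S|p-q|\le4\max_\pm|p(S^\pm)-q(S^\pm)|$.
\end{fact}

Given a rectangle $S$ with $p(S)>0$ and a coordinate $j$, cut $S$ orthogonally
to axis $j$ into two parts of equal $p$-mass, and continue recursively along the
same axis. Call the $2^t$ rectangles at depth $t$ the \emph{$j$-slices of $S$ of
level $t$}. For $z\in\Z_{\ge0}^d$, write $|z|=\sum_jz_j$. Define the partition
$\cP_z$ by taking the $1$-slices of the cube of level $z_1$, then the $2$-slices
of level $z_2$ of each of them, and so on. It has $2^{|z|}$ cells, each of
$p$-mass $2^{-|z|}$.

\begin{lemma}\label{lem:cover}
Every rectangle $Q$ contains a family of disjoint cells, at most $2^d$ from each
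$\cP_z$, that covers $Q$ up to a set of $p$-mass zero.
\end{lemma}

\begin{proof}
Let $Q=I_1\times\dots\times I_d$. Take the maximal $1$-slices of the cube whose
first side lies in $I_1$. There are at most two of each level, since among three
of the same level, the parent of the middle one would also qualify. For every
$t$, the part of $\{x:x_1\in I_1\}$ that they miss lies in two slices of level
$t$, so it has mass zero. Repeat the construction inside each chosen slice with
$I_2$ and the $2$-slices, and continue in this way up to $I_d$.
\end{proof}

Split every cell of $\cP_z$ in two as in Fact~\ref{fact:split}; this depends
only on $p$. Let $p_z,q_z$ be the distributions that $p,q$ induce on the halves.
Then $\|p_z\|_2\le2^{-|z|/2}$. Set
\[
\eta=\frac{d}{8(d+\log k)},\qquad
\beta=\Big(\frac\eps9\Big)^2\Big(\frac\eta2\Big)^{2d}(2^dk)^{-1/2-4\eta},\qquad
\theta_z=\beta\,2^{(1/2+2\eta)|z|}.
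\]

\begin{algorithm}[ht]
\caption{Identity tester for low dimension}\label{alg:low}
Input: explicit $p\in\cH$, accuracy $\eps$, and samples from $q\in\cH$.
\begin{enumerate}
\item For every $z$ with $\theta_z\le1$, use Fact~\ref{fact:l2} and a majority
vote to distinguish $p_z=q_z$ from $\|p_z-q_z\|_2^2>\theta_z2^{-|z|}$, with error
probability $2^{-d-|z|}/3$. Use the same samples of $q$ for all $z$.
\item Accept if all these tests accept, and reject otherwise.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The number of samples used by the test for $z$ is
\[
O\big((d+|z|)\,2^{|z|/2}/\theta_z\big)
=O\big((d+|z|)\,2^{-2\eta|z|}/\beta\big)=O\big((d+1/\eta)/\beta\big).
\]
Since $(2^dk)^{4\eta}=2^{d/2}$, this is the claimed bound. Each tested $z$ has
$2^{|z|}\le\beta^{-2}$. As $\sum_z2^{-|z|}=2^d$, there are at most
$2^d\beta^{-2}$ such $z$, so the running time is polynomial. The same identity
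shows that the algorithm accepts with probability at least $2/3$ when $q=p$.

For soundness, suppose that $\|p_z-q_z\|_2^2\le\theta_z2^{-|z|}$ for every tested
$z$. It suffices to deduce that $\|p-q\|_1<\eps$. Apply Lemma~\ref{lem:cover} to
each rectangle of $q$, and let $\cS_z$ be the set of cells obtained from
$\cP_z$. Their total mass $a_z=|\cS_z|2^{-|z|}$ is at most
$\min(1,2^dk2^{-|z|})$. Put $\Delta_z=\sum_{S\in\cS_z}\int_S\max(p-q,0)$, so that
$\sum_z\Delta_z=\frac12\|p-q\|_1$.

If $\theta_z\le1$, then Fact~\ref{fact:split} and Cauchy--Schwarz give
$\Delta_z\le4\sqrt{|\cS_z|}\,\|p_z-q_z\|_2\le4\sqrt{a_z\theta_z}$. If
$\theta_z>1$, then $\Delta_z\le a_z\le\sqrt{a_z\theta_z}$. Since $a_z\le1$ and
$\eta\le1/8$, we have $\sqrt{a_z}\le a_z^{1/4+2\eta}$. Therefore
\[
\frac12\|p-q\|_1\le4\sqrt\beta\,(2^dk)^{1/4+2\eta}\sum_z2^{-\eta|z|}
\le4\sqrt\beta\,(2^dk)^{1/4+2\eta}\Big(\frac2\eta\Big)^d=\frac{4\eps}9,
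\]
where we used $1-2^{-\eta}\ge\eta/2$.
\end{proof}

\section{Sample Complexity Lower Bounds}\label{sec:lb}

We first record what independent checkerboards give
(Proposition~\ref{prop:first}). We then prove the main lower bound
(Theorem~\ref{thm:lb}), and finally treat triangles.

\paragraph{Basic Background.}
The first two lemmas are standard, and we include their short proofs.

\begin{lemma}\label{lem:chi}
Let $f$ be a random function on the cube with $|f|\le1$ and $\int f=0$, let
$f^*$ be an independent copy, and let $0<\delta\le1$. Suppose that an algorithm
with $m$ samples accepts $U$, and rejects every possible $1+\delta f$, each with
probability at least $2/3$. Then
$\E\exp(m\delta^2\langle f,f^*\rangle)\ge4/3$.
\end{lemma}

\begin{proof}
Let $L(x_1,\dots,x_m)=\E\prod_i(1+\delta f(x_i))$, and let $\psi$ be the
rejection probability as a function of the samples. Then
$4/9\le(\int\psi L)^2\le\int\psi^2\int L^2\le\frac13\int L^2$. Moreover,
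$\int L^2=\E(1+\delta^2\langle f,f^*\rangle)^m
\le\E\exp(m\delta^2\langle f,f^*\rangle)$.
\end{proof}

\begin{lemma}\label{lem:quad}
If $\sigma$ is uniform in $\{\pm1\}^n$ and $M$ is positive semidefinite with
$\|M\|\le1/4$, then $\E\exp(\sigma^\top M\sigma)\le\exp(2\tr M)$.
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector. Using $\cosh t\le e^{t^2/2}$,
\[
\E e^{\sigma^\top M\sigma}=\E e^{\sqrt2\,G^\top M^{1/2}\sigma}
\le\E e^{G^\top MG}=\det(I-2M)^{-1/2}.
\]
Finally, $(1-t)^{-1/2}\le e^t$ for $0\le t\le1/2$.
\end{proof}

The third lemma is a branching analogue of Khas'minskii's lemma~\cite{Kha59}. It
plays the role that exponential intersection tails of random paths play in the
detection bounds of~\cite{ACHZ08}.

Consider a complete binary tree of height $T$ whose nodes carry random
\emph{states}. The state of the root is fixed. Going down level by level, each
node draws the pair of states of its children from a law that depends only on
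its own state, independently of the other nodes.

\begin{lemma}\label{lem:branch}
Let $w(v)\ge0$ be a function of the state of the leaf $v$. For a node $u$, let
$\mu(u)$ be the expected sum of $w(v)$ over the leaves below $u$, given the state
of $u$. Suppose that $\mu(u)\le b_h$ for every node $u$ of height $h$ and each of
its possible states, and that $b=\sum_{h=0}^Tb_h\le1/2$. Then
\[
\E\prod_v(1+w(v))\le1+2b.
\]
\end{lemma}

\begin{proof}
Let $1+g(u)$ be the expected product of $1+w(v)$ over the leaves below $u$, given
the state of $u$. Put $\kappa_h=\prod_{i<h}(1+b_i)\le e^{1/2}<2$. We show that
$g(u)\le\kappa_h\mu(u)$ at height $h$. At a leaf, $g=\mu=w$.

Let $u$ have height $h+1$ and children $u_0,u_1$. Given the states of the
children, their subtrees are independent. Hence, conditionally on the state of
$u$,
\[
g(u)=\E\big[g(u_0)+g(u_1)+g(u_0)g(u_1)\big].
\]
By induction $0\le g(u_i)\le2b_h$, so $g(u_0)g(u_1)\le b_h(g(u_0)+g(u_1))$. It
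follows that
\[
g(u)\le(1+b_h)\,\kappa_h\,\E[\mu(u_0)+\mu(u_1)]=\kappa_{h+1}\,\mu(u).
\]
At the root this gives $g\le2b_T\le2b$.
\end{proof}

\subsection{First Attempt: Independent Checkerboards}

To each coordinate of $[0,1]^d$ we attach a $\pm1$ \emph{variable}, which records
whether the coordinate exceeds $1/2$. A product of $\ell$ distinct variables is a
checkerboard with $2^\ell$ cells, and distinct products are orthonormal.

\begin{proposition}\label{prop:first}
Let $1\le\ell\le\min(d-1,\log k)$ be an integer, $n=\lfloor k/2^\ell\rfloor$ and
$N=\binom{d-1}{\ell}$. Then
$\Test(k,d,\eps)=\Omega(\min(n,\sqrt{nN})/\eps^2)$.
\end{proposition}

\begin{proof}
Cut the cube into $n$ equal slabs along the first axis. On each slab
independently, let $f$ be a random sign times a random product of $\ell$ of the
other variables. Then $1+\eps f$ lies in $\cH$ and is at distance $\eps$ from
$U$. The quantity $n\langle f,f^*\rangle$ is a sum of $n$ independent terms. Each
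term equals $1$ or $-1$ with probability $1/(2N)$ each, and is $0$ otherwise. If
$\lambda=m\eps^2/n\le\frac12\min(1,\sqrt{N/n})$, then
\[
\E e^{\lambda n\langle f,f^*\rangle}=\Big(1+\frac{\cosh\lambda-1}N\Big)^n
\le e^{n\lambda^2/N}\le e^{1/4}<\frac43.
\]
Now apply Lemma~\ref{lem:chi}.
\end{proof}

For $d\ge5$ and $k\ge8$, take $\ell=\lfloor\min((d-1)/4,\log(k)/3)\rfloor$. Then
$N\ge4^\ell$, and the bound is $\Omega(\sqrt{k2^\ell}/\eps^2)$. Thus the
square-root law fails as soon as $d=\Omega(\log k)$. The bound becomes linear in
$k$, however, only for $\ell=O(1)$ and $d\ge k^{\Omega(1)}$.

\subsection{Second Attempt: Balanced Random Decision Trees}

\begin{theorem}\label{thm:lb}
Let $k$ be sufficiently large, $d\ge1024\log k$ and $0<\eps\le1/10$. Any
algorithm that distinguishes, with probability $2/3$, between $q=U$ and
$\|q-U\|_1\ge\eps$ needs more than $k\ln(d)/(1600\eps^2)$ samples. This holds even
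if $q$ is computed by a decision tree with at most $k$ leaves on the $d$
variables.
\end{theorem}

Since $\Test(k,d,3\eps)\le\Learn(k,d,\eps)$, this implies
Theorem~\ref{thm:main}(ii). All functions below depend only on the variables, so
we work on $\{\pm1\}^d$ with the uniform measure.

\paragraph{The random tree.}
Let $B=512$, $T=\lfloor\log k\rfloor-2$ and $n=2^T\ge k/8$. Fix disjoint blocks
$X_1,\dots,X_T$ of $B$ variables each. At least $d/2$ variables remain, and we
call this set $Y$. Let $\cJ$ be the set of products of two distinct variables of
$Y$, and let $D=|\cJ|$. Then $d^2/10\le D\le d^2$.

In a complete binary tree of height $T$, let every node of height $h\ge1$ query a
uniformly random variable of $X_h$. Let every leaf $v$ receive a uniformly random
\emph{label} $\chi_v\in\cJ$. All these choices are independent. Let $R_u$ be the
subcube of inputs that reach the node $u$. For $\sigma\in\R^n$, indexed by the
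leaves, define
\[
F_\sigma=\sum_v\sigma_v\,\chi_v\,\mathbf 1_{R_v}.
\]
This function has mean zero, and it is computed by a decision tree with
$4n\le k$ leaves. For a node $u$ of height $h$, let $F^u_\sigma$ be the function
computed by the subtree at $u$. It depends only on $X_1,\dots,X_h$ and $Y$.

An \emph{$h$-transversal} is a set $S\subseteq X_1\cup\dots\cup X_h$ with at most
one variable from each block. We write $x_S$ for the product of its variables.
Let $A_{u,v}$ be the set of $h$ variables queried on the path from $u$ to a leaf
$v$ below it. Expanding the indicator of this path gives, for $\chi\in\cJ$,
\begin{equation}\label{eq:coef}
\langle F_\sigma^u,x_S\chi\rangle
=2^{-h}\sum_{v\text{ below }u:\ S\subseteq A_{u,v},\ \chi_v=\chi}\pm\,\sigma_v,
\end{equation}
where the signs do not depend on $\sigma$. For a function $g$ of
$X_1,\dots,X_h$ and $Y$, define the positive semidefinite quadratic form
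\[
\Phi_h(g)=2^h\sum_{h\text{-transversals }S}\ \sum_{\chi\in\cJ}
B^{-|S|}\langle g,x_S\chi\rangle^2.
\]
As we will see in~\eqref{eq:mu}, it measures the overlap of $g$ with a fresh
random subtree. For independent signs, the expectation of $\Phi_h(F^u_\sigma)$ is
$(1+1/B)^h$. The next step turns this growth into decay.

\paragraph{Balancing the signs.}
Let $h_0=\lceil6\log d\rceil$. Call a size $j$ \emph{low at height $h$} if $h>h_0$
and $j\le4h/B$. Call an $h$-transversal low if its size is low at height $h$.
Put
\[
t_h=\sum_{j\text{ not low at height }h}\binom hjB^{-j}>0.
\]
For $h\le h_0$ we have $t_h\le e^{h_0/B}=O(d^{0.02})$. For $h>h_0$ we have
$t_h\le e^{-4h/B}(1+e/B)^h\le e^{-h/B}$. Therefore
\begin{equation}\label{eq:th}
\sum_{h=0}^Tt_h=O(d^{0.1}).
\end{equation}
On the other hand, the number of low $h$-transversals is at most
\begin{equation}\label{eq:low}
\sum_{j\le4h/B}\binom hjB^j\le B^{8h/B}(1+1/B)^h\le(eB^8)^{h/B}\le2^{h/4}.
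\end{equation}

Fix the tree and the labels. The \emph{signature} of $\sigma\in\{\pm1\}^n$ is the
list of the coefficients~\eqref{eq:coef}, over all nodes $u$, all transversals
$S$ that are low at the height of $u$, and all $\chi\in\cJ$. (It is empty if
$T\le h_0$.) Draw $\sigma$ uniformly from $\{\pm1\}^n$, and then draw $\sigma'$
uniformly among the sign vectors with the same signature. Given the tree and the
labels, each of $\sigma$ and $\sigma'$ is uniform. Our random function is
\[
f=\tfrac12(F_\sigma-F_{\sigma'}).
\]
It takes values in $\{-1,0,1\}$, has mean zero, and is computed by a decision
tree with at most $k$ leaves. We write $f^u=\frac12(F^u_\sigma-F^u_{\sigma'})$.

\begin{definition}
An outcome of this construction is \emph{good} if $\|f\|_1\ge1/10$ and
$\Phi_h(f^u)\le8Tt_h$ for every $h$ and every node $u$ of height $h$.
\end{definition}

\begin{lemma}\label{lem:good}
For sufficiently large $k$, the outcome is good with probability at least
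$0.95$.
\end{lemma}

\begin{proof}
Fix the tree and the labels. At height $h$ there are $n2^{-h}$ nodes. Each
coefficient~\eqref{eq:coef} is a multiple of $2^{-h}$ in $[-1,1]$, so it takes at
most $2^{h+2}$ values. Also $h+2\le2^{h/4}$ for $h>h_0\ge60$. By~\eqref{eq:low},
the logarithm of the number of signatures is at most
\[
\sum_{h>h_0}n2^{-h}\cdot2^{h/4}\cdot D\cdot(h+2)
\le nd^2\sum_{h>h_0}2^{-h/2}\le\frac{3n}d\le\frac n{10}.
\]
Hence, except with probability $2^{-0.1n}$, at least $2^{0.8n}$ vectors share the
signature of $\sigma$. A Hamming ball of radius $n/10$ has at most $2^{n/2}$
points. The Hamming distance of $\sigma$ and $\sigma'$ equals $n\|f\|_1$, so
\[
\Pr[\|f\|_1<1/10]\le2^{-0.1n}+2^{-0.3n}.
\]

Now fix a node $u$ of height $h$. Let $\Psi(\sigma)$ be the part of the sum
$\Phi_h(F_\sigma^u)$ that comes from transversals that are not low. All low
coefficients of $f^u$ vanish, so by convexity
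\[
\Phi_h(f^u)=\Psi\big(\tfrac12(\sigma-\sigma')\big)
\le\tfrac12\big(\Psi(\sigma)+\Psi(\sigma')\big).
\]
The function $\Psi$ is a positive semidefinite quadratic form in $\sigma$.
By~\eqref{eq:coef}, its trace is
\[
2^h\cdot4^{-h}\sum_{v\text{ below }u}\ \sum_{S\subseteq A_{u,v}\text{ not low}}
B^{-|S|}=t_h.
\]
Lemma~\ref{lem:quad} applies to $\Psi/(4t_h)$, and Markov's inequality gives
$\Pr[\Psi(\sigma)>8Tt_h]\le e^{1/2-2T}$. The same holds for $\sigma'$. There are
fewer than $2^{T+1}$ nodes, so the second condition fails with probability at
most $2^{T+2}e^{1/2-2T}$. Both failure probabilities tend to zero as $k$ grows.
\end{proof}

\paragraph{Bounding the exponential moment.}
In the next lemma, $f^*$ is fixed and $f$ is not conditioned on being good.

\begin{lemma}\label{lem:mgf}
Let $k$ be sufficiently large, let $f^*$ come from a good outcome, and let
$0\le\lambda\le\frac12\ln d$. Then
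$\E_f\exp(\lambda n\langle f,f^*\rangle)\le1.1$.
\end{lemma}

\begin{proof}
The function $f$ is the average of $F_\sigma$ and $F_{-\sigma'}$, which have the
same distribution. By convexity,
\[
\E\exp(\lambda n\langle f,f^*\rangle)
\le\E\exp(\lambda n\langle F_\sigma,f^*\rangle).
\]
On the right, the tree, the labels and the signs are independent. For a subcube
$R$, let $z(R,\chi)\in[-1,1]$ be the average of $f^*\chi$ over $R$. Then
$n\langle F_\sigma,f^*\rangle=\sum_v\sigma_v\,z(R_v,\chi_v)$. The power series of
$\cosh$ shows that $\cosh(\lambda z)\le1+e^\lambda z^2$ for $|z|\le1$. Averaging
over the signs and then over the labels, we obtain
\[
\E\exp(\lambda n\langle F_\sigma,f^*\rangle)\le\E\prod_v(1+w(v)),
\qquad w(v)=\frac{e^\lambda}D\sum_{\chi\in\cJ}z(R_v,\chi)^2.
\]

We apply Lemma~\ref{lem:branch}, taking the state of a node $u$ to be $R_u$. Fix
$u$ of height $h$ and its state. This subcube constrains only variables in
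$X_{h+1},\dots,X_T$. Let $g$ be the function of $X_1,\dots,X_h$ and $Y$ obtained by
averaging $f^*$ over all assignments to $X_{h+1},\dots,X_T$ that are consistent
with $R_u$.

The path from $u$ to a uniformly random leaf $v$ queries a uniformly random
$h$-transversal $A$ of size $h$, and receives uniformly random answers
$a\in\{\pm1\}^A$. In terms of these,
\[
z(R_v,\chi)=\sum_{S\subseteq A}\langle g,x_S\chi\rangle\prod_{i\in S}a_i.
\]
The mean square of this expression over $a$ is
$\sum_{S\subseteq A}\langle g,x_S\chi\rangle^2$. Moreover,
$\Pr[S\subseteq A]=B^{-|S|}$ for each $h$-transversal $S$. Since $u$ has $2^h$
leaves below it,
\begin{equation}\label{eq:mu}
\mu(u)=\frac{e^\lambda}D\,\Phi_h(g).
\end{equation}

Each assignment to $X_{h+1},\dots,X_T$ leads to a node $u^*$ of height $h$ in the
tree of $f^*$, and it restricts $f^*$ to $(f^*)^{u^*}$. So $g$ is a convex
combination of such functions. Since $\Phi_h$ is convex and the outcome defining
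$f^*$ is good, $\Phi_h(g)\le8Tt_h$. We may therefore take
$b_h=8Tt_he^\lambda/D$. From $T\le d$, $e^\lambda\le\sqrt d$, $D\ge d^2/10$
and~\eqref{eq:th}, we get $\sum_hb_h=O(d^{-0.4})$. As $d\ge\log k$, this is at
most $1/20$ for sufficiently large $k$. Lemma~\ref{lem:branch} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\delta=10\eps\le1$. Let $f,f^*$ be independent outcomes, each conditioned on
being good. Then $1+\delta f$ is a density of the required form, at distance at
least $\eps$ from $U$. If $m\le k\ln(d)/(1600\eps^2)$, then
$\lambda=m\delta^2/n\le\frac12\ln d$. By Lemmas~\ref{lem:good}
and~\ref{lem:mgf},
\[
\E\exp(m\delta^2\langle f,f^*\rangle)\le\frac{1.1}{0.95}<\frac43.
\]
By Lemma~\ref{lem:chi}, $m$ samples do not suffice.
\end{proof}

\subsection{Lower Bound for Triangles in the Plane}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let $T=\lfloor\log k\rfloor-2$, $n=2^T$ and $\rho=1/(2T)$.

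\emph{The ensemble.}
We build a random increasing map $\phi:[0,1]\to[0,1]$, starting from $\phi(0)=0$
and $\phi(1)=1$. For each dyadic interval $[a,b]$ of length greater than $1/n$,
from the longest to the shortest, draw an independent $\xi$ uniformly from
$[-\rho,\rho]$ and set
\[
\phi\Big(\frac{a+b}2\Big)=\phi(a)+\frac{1+\xi}2\,\big(\phi(b)-\phi(a)\big).
\]
Interpolate linearly between consecutive multiples of $1/n$. Every slope of
$\phi$ is a product of $T$ factors in $[1-\rho,1+\rho]$, so it lies in $[1/2,2]$.

The graphs of the functions $L_t(x)=(1-x)t+x\phi(t)$ are non-crossing segments in
the square. For $0\le i<n$, let $R_i$ be the trapezoid between $L_{i/n}$ and
$L_{(i+1)/n}$. Its vertical thickness is at most $2/n$, and $L_{(i+1/2)/n}$ cuts
it into two trapezoids of equal area. Let $\psi_i$ be $1$ on the upper half, $-1$
on the lower half, and $0$ elsewhere. Put $f=\sum_i\sigma_i\psi_i$, with
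independent uniform signs $\sigma_i$. The density $1+\eps f$ is constant on each
of $4n\le k$ triangles, and is at distance $\eps$ from $U$.

\emph{Averaging over the signs.}
Mark an independent copy of the construction with stars. Suppose that
$\lambda=m\eps^2/n\le c/T^2$ for a small constant $c$, and let
$A_{ij}=n\langle\psi_i,\psi^*_j\rangle$. Since
$|A_{ij}|\le n\cdot\mathrm{area}(R_i\cap R_j^*)$, every row and column of $A$ has
$\ell_1$-norm at most $2$. Hence $\|A\|\le2$. By $\cosh t\le e^{t^2/2}$ and
Lemma~\ref{lem:quad},
\begin{equation}\label{eq:signs}
\E_{\sigma,\sigma^*}\,e^{\lambda n\langle f,f^*\rangle}
=\E_{\sigma,\sigma^*}\,e^{\lambda\sigma^\top A\sigma^*}
\le\E_{\sigma^*}\,e^{\lambda^2\|A\sigma^*\|_2^2/2}\le e^{\lambda^2\|A\|_F^2}.
\end{equation}

\emph{Overlap of two trapezoids.}
Let $\Delta_i=n|\phi(i/n)-\phi^*(i/n)|$. We claim that
$|A_{ij}|\le52/(1+\Delta_i)$ for all $j$. This is clear if $\Delta_i\le12$, so
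assume $\Delta_i>12$. Consider the affine function
$\ell=n(L_{i/n}-L^*_{j/n})$. Since $\phi^*$ is $2$-Lipschitz,
$\Delta_i\le|\ell(1)|+2|\ell(0)|$. So $|\ell|$ is at least $\Delta_i/3$ at one
end of $[0,1]$.

The trapezoids $R_i$ and $R^*_j$ meet above $x$ only if $|\ell(x)|\le2$. If such
an $x\in[0,1]$ exists, the slope of $\ell$ has absolute value at least
$\Delta_i/3-2\ge\Delta_i/6$. All such $x$ then lie in an interval of length
$24/\Delta_i$. Thus $|A_{ij}|\le48/\Delta_i\le52/(1+\Delta_i)$, as claimed.

It follows that $\|A\|_F^2\le104\sum_i(1+\Delta_i)^{-1}$. Using $e^t\le1+2t$ on
$[0,1]$, we see that~\eqref{eq:signs} is at most
\[
\prod_i(1+w_i),\qquad w_i=\frac{208\lambda^2}{1+\Delta_i}.
\]

\emph{Averaging over $\phi$.}
Fix $\phi^*$. We apply Lemma~\ref{lem:branch} to the tree of dyadic intervals,
where the state of $[a,b]$ is $(a,b,\phi(a),\phi(b))$. The weight $w_i$ is a
function of the state of the leaf $[i/n,(i+1)/n]$.

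Fix a node $[a,b]$ and its state, and let $\xi$ be its random parameter. Consider
a point $i/n\in(a,b)$ at distance $s/n$ from the nearer endpoint $y\in\{a,b\}$.
Condition on the parameters of all proper descendants of the node. Then
$n|\phi(i/n)-\phi(y)|=(1\pm\xi)\zeta$, where $\zeta$ does not depend on $\xi$, and
$\zeta\ge s/2$ by the slope bound. So $n\phi(i/n)$ is uniform on an interval of
length at least $\rho s$. Since $\Delta_i\le n$,
\[
\E\frac1{1+\Delta_i}\le\frac1{\rho s}\int_{-n}^n\frac{dt}{1+|t|}=O(T^2/s).
\]
Each $s\ge1$ occurs for at most two values of $i$, and the term with $i/n=a$ is
at most $1$. Summing over $i$ shows that we may take $b_h=O(\lambda^2T^3)$ for
every $h$. Then $\sum_hb_h=O(c^2)\le1/20$ for small $c$, and
$\E\exp(m\eps^2\langle f,f^*\rangle)\le1.1$. By Lemma~\ref{lem:chi}, any tester
needs more than $cn/(\eps^2T^2)$ samples.
\end{proof}

\section{Conclusions and Future Directions}\label{sec:conc}

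Identity testing of histograms is polynomially cheaper than learning up to
dimension $c\log k$, and ceases to be so at dimension $C\log k$. From dimension
$k^{\Omega(1)}$ on, both tasks have sample complexity
$\Theta(k\log(d)/\eps^2)$.

Three questions remain. First, we have not determined the exponent of $k$ as a
function of $d/\log k$ inside the transition, nor the ratio at which it reaches
$1$. Second, for $C\log k\le d\le k^{o(1)}$ our bounds differ by a factor of order
$\log k/\log d$. Third, the quasi-polynomial time tester of
Theorem~\ref{thm:sq} also uses quasi-polynomially many samples. It would be
interesting to achieve that running time and the optimal sample size with one
algorithm.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:sq}}\label{app:sq}

An SQ algorithm with tolerance $\tau$ submits functions $g:[0,1]^d\to[-1,1]$ and
receives $\langle g,q\rangle$ up to an adversarial error of at most $\tau$. The
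upper bound uses truncated inclusion--exclusion, as in~\cite{EGL92}. The lower
bound is the parity argument of~\cite{BFJ94}.

\paragraph{Upper bound.}
Let $\alpha=\eps/(4k^2)$ and $G=\lceil2d/\alpha\rceil$. Put a grid on each
rectangle $P$ of $p$ by dividing each of its sides into $G$ equal parts. Suppose
that $\|p-q\|_1\ge\eps$. Then some rectangles $P$ of $p$ and $Q$ of $q$ satisfy
$p(P\cap Q)-q(P\cap Q)\ge2\alpha$. Shrinking $P\cap Q$ to a rectangle $R$ aligned
with the grid of $P$ loses $p$-mass at most $2d/G\le\alpha$. Hence
$p(R)-q(R)\ge\alpha$.

For $S\subseteq[d]$, let $E_S$ be the set of points of $P$ whose $j$-th coordinate
lies outside the $j$-th side of $R$ for every $j\in S$. Since $p$ is constant on
$P$, we have $p(E_S)=p(P)\prod_{j\in S}\pi_j$ for some numbers $\pi_j\in[0,1]$.
These satisfy $\prod_j(1-\pi_j)\ge p(R)\ge\alpha$, and so
$\sum_j\pi_j\le\ln(1/\alpha)$. For a suitable odd $r=O(\log(1/\alpha))$,
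\[
\sum_{|S|=r+1}p(E_S)\le\frac{\ln^{r+1}(1/\alpha)}{(r+1)!}\le\frac\alpha2.
\]
The Bonferroni inequalities give
\[
q(R)\ge\sum_{|S|\le r}(-1)^{|S|}q(E_S)
\qquad\text{and}\qquad
p(R)\le\sum_{|S|\le r+1}(-1)^{|S|}p(E_S).
\]
Therefore $\sum_{|S|\le r}|p(E_S)-q(E_S)|\ge\alpha/2$, and some term of this sum
is at least $\gamma=\alpha/(2(d+1)^r)$.

As $P$, the grid rectangle $R$, and the set $S$ of size at most $r$ vary, there
are at most $k(1+dG^2)^r$ different sets $E_S$. The algorithm queries all of them
with tolerance $\gamma/3$. It rejects if some answer differs from the $p$-mass of
the set by more than $\gamma/2$. The running time and $1/\gamma$ are both
$(kd/\eps)^{O(\log(k/\eps))}$.

\paragraph{Lower bound.}
Let $\ell=\lfloor\log k\rfloor$ and $N=\binom d\ell\ge(d/\ell)^\ell\ge d^{\ell/2}$.
For each set $S$ of $\ell$ variables, $q_S=1+\eps x_S$ lies in $\cH$ and is at
distance $\eps$ from $U$. Answer every query $g$ with $\langle g,U\rangle$. This
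answer is invalid for $q_S$ only if $|\langle g,x_S\rangle|>\tau$. By Bessel's
inequality, that happens for at most $1/\tau^2$ sets $S$.

Suppose that $\tau\ge N^{-1/3}$ and that the algorithm makes fewer than
$N^{1/3}/3$ queries. For a uniformly random $S$, all the answers are then valid
for $q_S$ with probability greater than $2/3$. They are always valid for $U$, so
the algorithm accepts with probability at least $2/3$. It thus accepts some $q_S$
with probability greater than $1/3$, and is not a correct tester. \qed

\end{document}
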